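# Fast Message-Efficient Distributed Coloring without Shared Randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many messages a fast $(\Delta+1)$-coloring algorithm must send in the CONGEST model when nodes know the IDs of their neighbors ($\mathrm{KT}_1$) and have only private coins. We color every $n$-node graph of maximum degree $\Delta$ in $O(\log\Delta+\log^5\log n)$ rounds with $O(n\sqrt\Delta\log^4 n)$ messages. Pai, Pandurangan, Pemmaraju, and Robinson achieved $\tilde O(n^{3/2})$ messages in $\tilde O(\mathrm{diam}(G)+\sqrt n)$ rounds and asked whether polylogarithmic time is possible with the same message bound. This was previously known only with shared randomness. We also prove that, for $\Delta\ge\log^2n$, every private-coin algorithm running in $o(\log n/\log\Delta)$ rounds sends $\Omega(n\sqrt\Delta)$ messages. For such degrees up to $2^{\Theta(\sqrt{\log n})}$, our message bound is therefore optimal up to logarithmic factors among algorithms that are as fast as ours.

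## 1 Introduction

In distributed $(\Delta+1)$-coloring, the nodes of a network $G=(V,E)$ with $n$ nodes, $m$ edges and maximum degree $\Delta$ must choose colors from $\{1,\dots,\Delta+1\}$ so that neighbors differ. In the CONGEST model they communicate in synchronous rounds, and each message has $O(\log n)$ bits. The two basic costs are the number of rounds and the total number of messages. We consider the standard setting for the second cost, called $\mathrm{KT}_1$, where every node initially knows the IDs of its neighbors.

**Message-Efficient Coloring, State of the Art.** Repeated random color trials solve the problem in $O(\log n)$ rounds [Joh99], and $\mathrm{poly}\log\log n$ rounds are now known to suffice [HKMT21, HNT21]. These algorithms use essentially every edge. Pai, Pandurangan, Pemmaraju, and Robinson [PPPR21] were the first to go below $m$ messages in polynomial time. Their algorithm sends $\tilde O(n^{3/2})$ messages, but it first distributes a random seed to the whole network and thus takes $\tilde O(\mathrm{diam}(G)+\sqrt n)$ rounds. They asked whether the running time can be made polylogarithmic at the same message cost [PPPR21, Section 5].

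If the seed is provided for free, the answer is yes. With shared randomness, the algorithm of Flin, Ghaffari, Halldórsson, Kuhn, and Nolin [FGH+24] sends $\tilde O(n)$ messages in $O(\log^2\Delta+\log^3\log n)$ rounds. Halldórsson and Janfaza [HJ26] recently reduced the time to $O(\log^3\log n)$, and to $O(\log^*n)$ for $\Delta\ge\log^{2+\delta}n$. Both algorithms rely on a node being able to compute the random choices of its neighbors. In the original model, with private coins, the question has remained open.

> *Can a network with only private randomness be $(\Delta+1)$-colored in polylogarithmic time using $\tilde O(n^{3/2})$ messages, or even using $o(m)$ messages on dense graphs?*

**Our Main Contribution.** We show that it can, with a message bound that improves further as the degree decreases.

**Theorem 1.1** (simplified). *With private randomness, $(\Delta+1)$-coloring can be solved in $\mathrm{KT}_1$ CONGEST in $O(\log\Delta+\log^5\log n)$ rounds with $\tilde O(n\sqrt\Delta)$ messages, with high probability.*

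The factor $\sqrt\Delta$ is inherent for sufficiently fast algorithms.

**Theorem 1.2** (simplified). *Let $\Delta\ge\log^2n$. Every private-coin $\mathrm{KT}_1$ algorithm that computes an $O(\Delta)$-coloring with high probability in $o(\log n/\log\Delta)$ rounds sends $\Omega(n\sqrt\Delta)$ messages on some graph, even if messages have unbounded size.*

For $\log^2n\le\Delta\le2^{a\sqrt{\log n}}$, with $a>0$ a small constant, the lower bound applies to the running time of Theorem 1.1. The two message bounds then match up to a factor $O(\log^4n)$. Taking $\Delta$ polylogarithmic shows that $\tilde O(n)$ messages require $\Omega(\log n/\log\log n)$ rounds with private coins. The shared randomness in [HJ26] is thus necessary.

Theorem 1.2 says nothing about slower algorithms, and we leave open whether private coins allow $\tilde O(n)$ messages in polylogarithmic time. Our algorithm is for the common palette, not for arbitrary input lists. It uses a non-explicit table, which the nodes find by exhaustive local search, as the model permits.

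**History of Coloring from Short Lists.** Assadi, Chen, and Khanna [ACK19] proved that a graph can be $(\Delta+1)$-colored from random lists of $O(\log n)$ colors per node. This is the basis of [FGH+24, HJ26], and it needs the lists to be independent of the graph. Lists that are fixed functions of the IDs go back to Linial [Lin92], and lists of about $\sqrt\Delta$ colors appear in deterministic $O(\Delta)$-coloring algorithms (see [Mau21]). With a constant factor of spare colors, it is enough that such lists have small pairwise intersections. Our difficulty is that there are no spare colors.

**Lower Bounds in $\mathrm{KT}_1$.** For comparison-based algorithms, edge-crossing arguments give $\Omega(m)$ message bounds for broadcast [AGPV90] and for coloring [PPPR21]. For unrestricted coloring algorithms, the known bound was $\Omega(n)$ [PPPR21]. Robinson and Tan [RT24] used high girth to bound the message complexity of time-restricted wake-up algorithms, and we use it for the same purpose. The counting in our proof is related to the lower bounds for one-round color reduction [SV93, KW06].

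## 2 Technical Overview

We fix a table that gives every ID $x$ a list $L(x)$ of about $\ell=\Theta(\sqrt\Delta\log n)$ colors. A node that tries a color $c$ informs only the neighbors whose lists contain $c$. It can identify them on its own, and there are typically about $\ell$ of them. We run random color trials in this way until only $\tilde O(n/\sqrt\Delta)$ nodes are uncolored. These nodes can afford to talk to all their neighbors.

The algorithm is short, and the work is in the analysis. The graph is chosen after the table, so the neighbors of $v$ may be selected to hit $L(v)$ slightly more often than a random list. An excess of even a small fraction could exhaust $L(v)$ while far too many nodes are still uncolored. We cannot rule this out for an individual node. Instead, we show that it cannot happen to many nodes at once.

**Pivots.** A key fact in [HKMT21] is that a node can generate slack, meaning spare colors, in proportion to the difference between its neighborhood and its almost-clique. We use this principle without computing a decomposition. Each node $v$ is compared with a *pivot* $r$ whose neighborhood differs from $N(v)$ in $O(\zeta_v+1)$ nodes, where $\zeta_v$ is the local sparsity of $v$. This is similar to the comparison with a leader in [HNT21], but our pivots exist only in the analysis. Since there are few pivots, almost every list samples the palette of its pivot accurately. The remaining error is a small fraction of $\zeta_v\ell/\Delta$, and we pay for it with slack.

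**Slack inside a List.** Slack arises when two non-adjacent neighbors of $v$ take the same color [Ree98, EPS15]. The **first obstacle** is that we need this color to be in $L(v)$. Only $\tilde O(\Delta^{3/2})$ pairs of neighbors share a color with $L(v)$, and the adversary may make all of these pairs adjacent.

We overcome this by compression. Sample each node with probability $1/\ell$. The sampled subgraph, together with the lists of its nodes, has a description of only $O(n)$ words. With a few more words for each node $v$, it predicts which colors are likely to be repeated around $v$. A random table has the expected intersection with every set that has a short description, up to an error proportional to the length of the description.

**Lemma 6.1** (informal). *After one color trial, almost every node $v$ has slack $\Omega(\zeta_v\ell/\Delta)$ within $L(v)$, up to deficits that sum to $\tilde O(n)$ over all nodes.*

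**Paying for the Deficits.** The **second obstacle** is that a total deficit of $\tilde O(n)$ could ruin all the nodes that are colored late, since these have few free colors. We therefore equalize the trials, as is common in semi-random coloring [MR02], so that every participating node succeeds with exactly the same probability. Whether a node survives is then independent of the deficit it has accumulated so far. When a fraction $p$ of the nodes remains, a node has about $p\ell$ free list colors on account of its uncolored neighbors (compare [AY25]). Only $\tilde O(n/(p\ell))$ nodes have a deficit of this size, and only a $p$-fraction of them is still present.

**The Lower Bound.** On a tree, if two neighbors can both take color $c$ without using their common edge, then we can glue two executions together and obtain an error. Each color thus defines a tournament on the IDs, which says who must use the edge. We construct a locally tree-like graph in which most nodes have $\Omega(\sqrt\Delta)$ out-neighbors in all of these tournaments.

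## 3 Top Level Algorithm and Paper Outline

The parameter $\kappa=\Theta(\log n)$ is fixed in Section 4. The lower bound is proved in Section 8.

> **Algorithm 1: Main Algorithm**
> 1. If $\Delta<\kappa^4$, color $G$ by Theorem 3.1 and return.
> 2. Compute the table of lists, without communication (Section 5).
> 3. **Step 1:** Run SlackGeneration (Section 6).
> 4. **Step 2:** Run ListTrial for $T=O(\log\Delta)$ phases (Section 7).
> 5. **Step 3:** Every uncolored node asks all its neighbors for their colors. Then color the subgraph of uncolored nodes by Theorem 3.1.

We use the following algorithm as a black box.

**Theorem 3.1** ([HKMT21, Theorem 10.1]). *Let $H$ be a network with at most $n$ nodes and maximum degree $\Delta_H$. Suppose each node has a list of more colors than its degree, from a color space of size $\mathrm{poly}(n)$. Then $H$ can be properly colored from the lists in $O(\log\Delta_H+\log^5\log n)$ CONGEST rounds, with high probability in $n$.*

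**Theorem 1.1.** *Let $G$ be an $n$-node graph with degrees at most $\Delta$ and with arbitrary distinct IDs from a space of size $\mathrm{poly}(n)$. Algorithm 1 uses only private randomness. With high probability, it computes a $(\Delta+1)$-coloring of $G$ in $O(\log\Delta+\log^5\log n)$ rounds and sends $O(n\sqrt\Delta\log^4n)$ messages.*

*Proof.* Theorem 3.1 takes $O(\log n)$ rounds. If $\Delta<\kappa^4$, it thus sends $O(n\Delta\log n)=O(n\sqrt\Delta\log^3n)$ messages.

Otherwise, by Lemma 7.1, Steps 1 and 2 take $O(\log\Delta)$ rounds and $O(n\sqrt\Delta\log^2n)$ messages. They give a proper partial coloring with $O(n\log^3n/\sqrt\Delta)$ uncolored nodes. Each of these has more available colors than uncolored neighbors, so Theorem 3.1 applies. Step 3 sends $O(\Delta\log n)$ messages per uncolored node. ∎

## 4 Definitions and Notation

The nodes know $n$, the ID space, and the degree bound $\Delta<n$. We identify a node with its ID, and write $N(v)$ and $d_v$ for its neighborhood and degree in $G$. Let $D=\Delta+1$. The *palette* $\Psi(v)$ is the set of colors in $[D]$ that no neighbor of $v$ has adopted so far. We set

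$$\sigma=10^{-9},\qquad \varepsilon=\sigma/40,\qquad \kappa=C\log n,\qquad q=\kappa/\sqrt D,\qquad \ell=qD=\kappa\sqrt D .$$

Note that $q\ell=\kappa^2$. Until Section 8 we assume $\Delta\ge\kappa^4$.

"W.h.p." means with probability at least $1-n^{-c}$ for any desired constant $c$, and we take union bounds over polynomially many such events without comment. The large constant $C$ is chosen last. Constants hidden in $O(\cdot)$ do not depend on $C$, except in the final counts of Lemma 7.1 and Theorem 1.1.

**Definition 4.1** (sparsity). Let $m(X)$ be the number of edges in $G[X]$. The *sparsity* of $v$ is $\zeta_v=\frac1\Delta\big(\binom\Delta2-m(N(v))\big)$. We put $z_v=16\zeta_v+8$ and $h_v=\kappa^2+qz_v$.

Most error terms will be bounded through the relations

$$\kappa\log n\le h_v/C\qquad\text{and}\qquad \kappa z_v\log n/\ell\le h_v/C. \tag{1}$$

**Lemma 4.2** (pivots). *There is a set $Z\subseteq V$ of $O(n\log n/\Delta)$ nodes such that every node $v$ has a pivot $r(v)\in Z$ with $|N(v)\mathbin\triangle N(r(v))|\le z_v$.*

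*Proof.* It suffices to show that each $v$ has at least $\Delta/4$ candidates $r$. A random set of the stated size then contains a candidate for every node.

If $d_v<\Delta/2$, then $\zeta_v\ge3\Delta/8-1/2$, so $z_v\ge6\Delta$ and every node is a candidate. Otherwise,

$$\sum_{r\in N(v)}|N(v)\mathbin\triangle N(r)|\le 2\sum_{r\in N(v)}\big(\Delta-|N(v)\cap N(r)|\big)\le 2\Delta^2-4m(N(v))=2\Delta+4\Delta\zeta_v .$$

The average over $r\in N(v)$ is at most $z_v/2$, so at least half of the neighbors are candidates. ∎

## 5 Lists that Work for Every Graph

A *table* assigns a list $L(x)\subseteq[D]$ to every ID $x$. We say that $x$ *holds* $c$ if $c\in L(x)$. For a set $W$ of IDs and a set $P$ of colors, let $e(W,P)=\sum_{x\in W}|L(x)\cap P|$. The short descriptions mentioned in Section 2 have the following form.

**Definition 5.1** (sketch). A *sketch* consists of:

- a graph $H$ on a set $R$ of IDs, with a color set $J(u)$ for each $u\in R$;
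- a set $Z'$ of IDs, with a set $X_r\subseteq R$ for each $r\in Z'$;
- a set $B$ of IDs, with an element $r_v\in Z'$ and a set $Y_v\subseteq R$ for each $v\in B$.

Its *size* is $|R|+|E(H)|+\sum_{u\in R}|J(u)|+\sum_{r\in Z'}(1+|X_r|)+\sum_{v\in B}(1+|Y_v|)$. For $v\in B$, it *predicts* the set $A_v$ of all colors that lie in $J(u)\cap J(w)$ for some distinct $u,w\in X_{r_v}\mathbin\triangle Y_v$ that are non-adjacent in $H$.

**Lemma 5.2** (table). *There is a table with the following properties.*

- **(L1)** *Every ID $x$ has $0.9\ell\le|L(x)|\le1.1\ell$.*
- **(L2)** *All $W$ and $P$ satisfy $\big|e(W,P)-q|W||P|\big|\le\varepsilon q|W||P|+\kappa(|W|+|P|)$.*
- **(L3)** *Every sketch of size $k$ satisfies $\sum_{v\in B}|L(v)\cap A_v|\ge\frac q2\sum_{v\in B}|A_v|-\kappa k$.*

*Proof.* Put each color in each list independently with probability $q$, and apply Lemma A.1. Property (L1) fails for a given ID with probability at most $2e^{-\ell/400}$. Property (L2) fails for a given pair with $|W|+|P|=k$ with probability at most $2e^{-\varepsilon\kappa k}$. The sets $A_v$ depend only on the sketch, so (L3) fails for a given sketch of size $k$ with probability at most $2e^{-\kappa k/2}$. For each $k\ge1$ there are $n^{O(k)}$ such pairs and sketches. For large $C$, the failure probabilities sum to less than 1. ∎

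All nodes use the lexicographically first such table. From now on, $G$ is an arbitrary graph, which may depend on the table. We measure how badly a list samples a color set $P$ by

$$\mathrm{exc}(x,P)=\max\Big\{0,\ \big||L(x)\cap P|-q|P|\big|-\varepsilon q|P|-\kappa\Big\}.$$

**Lemma 5.3.**

1. *Every color set $P$ satisfies $\sum_x\mathrm{exc}(x,P)\le2\kappa|P|$, where the sum is over all IDs.*
2. *If $|W|\le\Delta$, then at most $2\kappa|W|/\ell\le2\sqrt D$ colors are held by more than $2\ell$ members of $W$.*

*Proof.* For part 1, apply (L2) to the set of IDs with $|L(x)\cap P|>(1+\varepsilon)q|P|+\kappa$. Their excesses sum to at most $\kappa|P|$. The same holds for the IDs that deviate downwards.

For part 2, let $P$ be the set of these colors. By (L2), $2\ell|P|\le(1+\varepsilon)\ell|P|+\kappa|W|+\kappa|P|$, and hence $\ell|P|/2\le\kappa|W|$. ∎

Let $P_v$ be the set of colors held by more than $4\ell$ neighbors of $v$. The *pruned list* of $v$ is $L'(v)=L(v)\setminus P_v$, and $v$ can compute it locally. For a pivot $r$, let $Q_r$ be the set of colors held by more than $2\ell$ neighbors of $r$. Both $P_v$ and $Q_r$ have size at most $2\sqrt D$. We call $v$ *regular* if $\mathrm{exc}(v,Q_{r(v)})\le\kappa$.

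**Lemma 5.4.** *All but $O(n\log n/\sqrt\Delta)$ nodes are regular. A regular node $v$ has $|L(v)\cap Q_{r(v)}|\le6\kappa$ and $|L(v)\setminus L'(v)|=O(h_v/C)$.*

*Proof.* By Lemma 5.3(1), each pivot $r$ has at most $2|Q_r|\le4\sqrt D$ irregular nodes. If $v$ is regular with pivot $r$, then $|L(v)\cap Q_r|\le2q|Q_r|+2\kappa\le6\kappa$.

A color in $P_v\setminus Q_r$ is held by more than $2\ell$ nodes of $N(v)\setminus N(r)$. By Lemma 5.3(2), there are at most $2\kappa z_v/\ell$ such colors. Now use (1). ∎

In Steps 1 and 2, a node $v$ only *tries* and *adopts* colors $c\in L'(v)$. It reports each of these actions to the at most $4\ell$ neighbors that hold $c$. Consequently, every node learns of all trials and adoptions by its neighbors that concern its own list.

## 6 Step 1: Slack Generation inside the Lists

We refer to this step as phase 0. Let $\pi_0=1/(100\ell)$.

> **Algorithm 2: SlackGeneration** (node $v$)
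> 1. Try at most one color, choosing each $c\in L'(v)$ with probability $\pi_0$.
> 2. Adopt it if no neighbor with a smaller ID tried it.

Let $s_v$ be the number of colors in $L'(v)$ that are adopted by at least two neighbors of $v$ in this phase.

**Lemma 6.1** (slack inside the lists). *There are numbers $\theta_v\ge0$, depending only on $G$ and the table, with $\sum_v\theta_v=O(\kappa n)$, such that w.h.p. every regular node $v$ satisfies*

$$s_v+0.1\,q(D-d_v)\ \ge\ \sigma qz_v-\theta_v-O(h_v/C).$$

Let $M_v$ be the number of non-adjacent pairs in $N(v)$. Let $k_v(c)$ count those pairs $\{u,w\}$ among them with $c\in L'(u)\cap L'(w)$. We first bound the sum of $k_v(c)$ over almost all colors, and then transfer the bound to the colors in $L'(v)$.

**Lemma 6.2.** *Every node $v$ satisfies $\sum_{c\notin P_v}k_v(c)\ge\kappa^2M_v/2-O(\kappa D\ell)$.*

*Proof.* For $u\in N(v)$, let $W_u=N(v)\setminus(N(u)\cup\{u\})$, so that $\sum_u|W_u|=2M_v$. By (L1) and (L2),

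$$e(W_u,L(u))\ge(0.8\kappa^2-\kappa)|W_u|-2\kappa\ell,\qquad e(W_u,P_u\cup P_v)\le9\kappa|W_u|+4\ell .$$

Summed over $u$, the first quantity counts the triples $(u,w,c)$ with $w\in W_u$ and $c\in L(u)\cap L(w)$. The sum of the second bounds the number of such triples with $c\in P_u\cup P_v$. By symmetry, it also bounds the number with $c\in P_w$. Therefore

$$2\sum_{c\notin P_v}k_v(c)\ge2M_v(0.8\kappa^2-19\kappa)-\Delta(2\kappa\ell+8\ell).\qquad∎$$

**Lemma 6.3** (compression). *Let $K_v=\sum_{c\in L'(v)}k_v(c)$. There are $\theta_v\ge0$ with $\sum_v\theta_v=O(\kappa n)$ such that every regular node $v$ satisfies*

$$K_v/\ell^2\ge qM_v/(400D)-\theta_v-O(h_v/C).$$

*Proof.* For this proof only, sample each node into a set $R$ independently with probability $1/\ell$. For any $B\subseteq V$, consider the sketch given by

$$H=G[R],\quad J(u)=L'(u),\quad Z'=Z,\quad X_r=N(r)\cap R,\quad r_v=r(v),\quad Y_v=\big(N(v)\mathbin\triangle N(r(v))\big)\cap R .$$

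Here $X_{r_v}\mathbin\triangle Y_v=N(v)\cap R$. Thus $A_v$ does not depend on $B$, and $c\in A_v$ exactly when $R$ contains one of the pairs counted by $k_v(c)$.

The size of the sketch is $k_0+\sum_{v\in B}(1+|Y_v|)$, where $k_0$ does not depend on $B$ and

$$\mathbb E[k_0]\le\frac n\ell+\frac{n\Delta}{2\ell^2}+1.1n+|Z|\Big(1+\frac\Delta\ell\Big)=O(n).$$

Let $g_v=\frac q2|A_v|-|L(v)\cap A_v|-\kappa(1+|Y_v|)$. Property (L3) with $B=\{v:g_v>0\}$ gives $\sum_v\max\{g_v,0\}\le\kappa k_0$ for every outcome of $R$. We set $\theta_v=\mathbb E[\max\{g_v,0\}]$, so that $\sum_v\theta_v=O(\kappa n)$. Since $\mathbb E|Y_v|\le z_v/\ell$, we obtain

$$\mathbb E|L(v)\cap A_v|\ge\tfrac q2\,\mathbb E|A_v|-\theta_v-O(h_v/C). \tag{2}$$

If $c\notin P_v$, at most $4\ell$ neighbors of $v$ hold $c$. Considering the disjoint events that the sampled ones form exactly a given pair, we get

$$\Pr[c\in A_v]\ge k_v(c)\,\ell^{-2}(1-1/\ell)^{4\ell}\ge k_v(c)/(100\ell^2).$$

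With Lemma 6.2 and $\ell^2=\kappa^2D$, this gives $q\,\mathbb E|A_v|\ge qM_v/(200D)-O(\kappa)$.

In the other direction, $\Pr[c\in A_v]\le k_v(c)/\ell^2$ for every $c$. Hence $K_v/\ell^2\ge\mathbb E|L(v)\cap A_v|-|L(v)\setminus L'(v)|$. The claim follows from (2) and Lemma 5.4. ∎

*Proof of Lemma 6.1.* We turn $K_v$ into slack by the usual argument [MR02], in the form used in [HKMT21, Lemma 6.1]. Let $X_1$ count the colors $c\in L'(v)$ that are tried by two non-adjacent neighbors of $v$. Let $X_2$ count those among them for which, in addition, some node of $N(v)$ and one of its own neighbors both try $c$. Then $s_v\ge X_1-X_2$, and $\mathbb E[X_2]\le\mathbb E[X_1]\le\pi_0^2K_v$.

Fix $c\in L'(v)$ and a pair $\{u,w\}$ counted by $k_v(c)$. At most $12\ell$ nodes of $N(u)\cup N(v)\cup N(w)$ hold $c$. So with probability at least $\pi_0^2(1-12\ell\pi_0)=0.88\pi_0^2$, the nodes $u,w$ try $c$ and no other node of this union does. In that case $c$ is counted by $X_1$ but not by $X_2$. For fixed $c$ these events are disjoint, and thus $\mathbb E[X_1-X_2]\ge0.88\pi_0^2K_v$.

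Both $X_1$ and $X_2$ are 2-Lipschitz and 4-certifiable functions of the independent trials. By Lemma A.2, w.h.p. $s_v\ge\pi_0^2K_v/2-O(\log n)$. Lemma 6.3 now gives

$$s_v\ge\frac{qM_v}{8\cdot10^6D}-\theta_v-O(h_v/C).$$

Finally, $M_v=\binom{d_v}2-m(N(v))\ge\Delta\zeta_v-\Delta(\Delta-d_v)$. So $M_v/\Delta+(D-d_v)\ge\zeta_v+1$, and hence $M_v/D+(D-d_v)\ge z_v/32$. The lemma follows because $32\cdot8\cdot10^6\le1/\sigma$. ∎

## 7 Step 2: Coloring from the Lists

The goal of this section is the following lemma.

**Lemma 7.1.** *Steps 1 and 2 compute a proper partial coloring in $O(\log\Delta)$ rounds with $O(n\sqrt\Delta\log^2n)$ messages. W.h.p., they leave $O(n\log^3n/\sqrt\Delta)$ nodes uncolored.*

### 7.1 Algorithm Description

Let $\gamma=1/1000$, $p_0=1$, and $p_t=(1-\gamma)^{t-1}$ for $t\ge1$. Let $T$ be the largest $t$ with $p_t\ge q$. Then $T=O(\log\Delta)$, and $p_t\ell\ge\kappa^2$ for all $t\le T$. Let $f_t=\lceil p_t\ell/10\rceil$. A node is *active* if it has no color and has not quit. A node that quits waits for Step 3.

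> **Algorithm 3: ListTrial** (phase $t\in\{1,\dots,T\}$, active node $v$)
> 1. If $|L'(v)\cap\Psi(v)|<2f_t$, quit. Otherwise, let $F^+$ consist of the $2f_t$ smallest colors in this set.
> 2. With probability $2\gamma$, try a uniformly random color of $F^+$.
> 3. Consider the colors of $F^+$ that no neighbor with a smaller ID tried in this phase. If there are fewer than $f_t$, quit. Otherwise, let $F_{v,t}$ consist of the $f_t$ smallest ones.
> 4. If $v$ tried a color of $F_{v,t}$, adopt it.

For the analysis, set $F_{v,t}=\emptyset$ if $v$ is not active or quits in phase $t$. Let $F_{v,0}$ be the set of colors in $L'(v)$ not tried in phase 0 by a neighbor with a smaller ID.

We reveal the trials phase by phase, and within a phase in order of increasing ID. When the *turn* of $v$ in phase $t$ comes, the set $F_{v,t}$ is already determined. Given the past, $v$ then adopts each color of $F_{v,t}$ with probability exactly $\pi_t$, where $\pi_t=\gamma/f_t$ for $t\ge1$. Note that $\pi_t\le1/(100p_t\ell)$ for all $t\ge0$.

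For $t\ge1$ we define a coin $\xi_{v,t}$. If $F_{v,t}\ne\emptyset$, it indicates whether $v$ adopts a color in this turn. Otherwise it is a fresh dummy coin with mean $\gamma$. In both cases it equals 1 with probability exactly $\gamma$, whatever the past. So these coins are independent, and each is independent of all earlier turns.

Let $U_0=V$, and for $t\ge1$ let $U_t$ be the set of nodes $v$ with $\xi_{v,i}=0$ for all $1\le i<t$. Each node is in $U_t$ independently with probability $p_t$. At the start of phase $t$, every active node is in $U_t$, and every node of $U_t$ that was not colored in phase 0 is still uncolored.

**Lemma 7.2.** *For every fixed $W\subseteq V$, w.h.p., $|W\cap U_t|\le2p_t|W|+O(\log n)$ for all $t\le T+1$, and*

$$\sum_{t=0}^T\pi_t|W\cap U_t|=O(|W|\log n/\ell+1).$$

*Proof.* The first bound is Lemma A.1. The second follows from the first, since $\pi_tp_t\le1/\ell$, $T=O(\log n)$, and $\sum_t\pi_t=O(1/(p_T\ell))=O(1/\kappa^2)$. ∎

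The *charge* of $v$ in phase $t$ is $\mathrm{ch}(v,t)=\sum_{u\in V}\pi_t\,\mathrm{exc}(v,F_{u,t})$. We write $\Gamma_t(v)=\sum_{i<t}\mathrm{ch}(v,i)$. Since $\pi_t|F_{u,t}|\le1$, Lemma 5.3(1) shows that always

$$\sum_v\mathrm{ch}(v,t)\le2\kappa|U_t|. \tag{3}$$

### 7.2 Free Colors in a List

Fix a phase $t\ge1$ and a regular node $v$ with pivot $r$. All quantities in this subsection refer to the start of phase $t$. Let

$$S=L(v)\setminus Q_r,\qquad W_1=N(v)\setminus N(r),\qquad W_2=N(r)\setminus N(v).$$

For a node set $W$, let $a_W$ be the number of its colored nodes, and $a_W(S)$ the number with a color in $S$. For a node $u$, let $\mu_u(c)$ be the number of its neighbors with color $c$, and let $b_u=D-a_{N(u)}\ge1$.

We first show that the nodes on which the two neighborhoods differ hit $S$ at the right rate.

**Lemma 7.3.** *W.h.p., for $W\in\{W_1,W_2\}$,*

$$|a_W(S)-qa_W|\le8\varepsilon q|W|+2\Gamma_t(v)+O(h_v/C).$$

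*Proof.* Summing over $u\in W$ and $i<t$, let $\alpha=\sum\pi_i|F_{u,i}|$ and $\beta=\sum\pi_i|F_{u,i}\cap S|$. These are the sums of conditional probabilities that correspond to $a_W$ and $a_W(S)$. By Lemma A.1, w.h.p.,

$$|a_W-\alpha|\le\varepsilon\alpha+O(\log n),\qquad|a_W(S)-\beta|\le\varepsilon\beta+O(\log n).$$

In particular, $\alpha\le2|W|+O(\log n)$.

Since $|L(v)\setminus S|\le6\kappa$, every color set $F$ satisfies $\big||F\cap S|-q|F|\big|\le\varepsilon q|F|+7\kappa+\mathrm{exc}(v,F)$. We sum this over the turns with $F_{u,i}\neq\emptyset$, in which $u\in U_i$. Using Lemma 7.2, $|W|\le z_v$ and (1), we get

$$|\beta-q\alpha|\le\varepsilon q\alpha+7\kappa\sum_{i<t}\pi_i|W\cap U_i|+\Gamma_t(v)\le\varepsilon q\alpha+\Gamma_t(v)+O(h_v/C).$$

Together, these bounds give $|a_W(S)-qa_W|\le2\varepsilon q\alpha+(1+\varepsilon)|\beta-q\alpha|+O(\log n)$, which implies the claim. ∎

Next we consider the colors around the pivot. Let $R_0=\Psi(r)$, and for $j\ge1$ let $R_j=\{c\notin Q_r:\mu_r(c)>j\}$. We have

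$$\sum_{j\ge1}|R_j|\le\sum_c\max\{\mu_r(c)-1,0\}=|\Psi(r)|-b_r. \tag{4}$$

Call $v$ *$t$-typical* if $\sum_{j\ge0}\mathrm{exc}(v,R_j)\le\varepsilon q|\Psi(r)|$.

**Lemma 7.4.** *At most $O(n\log n/\sqrt\Delta)$ regular nodes are not $t$-typical. W.h.p., if $v$ is $t$-typical, then*

$$|S\cap\Psi(r)|\ge\tfrac q2|\Psi(r)|-7\kappa\qquad\text{and}\qquad\sum_{c\in S}(1-\mu_r(c))\ge qb_r-3\varepsilon q|\Psi(r)|-O(h_v/C).$$

*Proof.* By Lemma 5.3(1) and (4), we have $\sum_x\sum_j\mathrm{exc}(x,R_j)\le4\kappa|\Psi(r)|$. So each pivot has at most $4\kappa/(\varepsilon q)=O(\sqrt\Delta)$ nodes that are not $t$-typical. This proves the first claim.

A color $c\notin Q_r$ is held by at most $2\ell$ neighbors of $r$. By Lemma 7.2, their conditional probabilities of adopting $c$ sum to $O(\log n)$. By Lemma A.1, w.h.p. $\mu_r(c)=O(\log n)$ for all such $c$, so only $O(\log n)$ of the sets $R_j$ are nonempty. The definition of exc and (4) now give

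$$|S\cap\Psi(r)|\ge(1-\varepsilon)q|\Psi(r)|-7\kappa-\mathrm{exc}(v,R_0),$$

$$\sum_{j\ge1}|S\cap R_j|\le(1+\varepsilon)q\big(|\Psi(r)|-b_r\big)+O(\kappa\log n)+\sum_{j\ge1}\mathrm{exc}(v,R_j).$$

The first line implies the first inequality of the lemma. The difference of the two left-hand sides equals $\sum_{c\in S}(1-\mu_r(c))$, which gives the second. ∎

**Lemma 7.5** (free colors). *W.h.p., if $v$ is regular and $t$-typical, and $\theta_v+5\Gamma_t(v)\le0.3\,p_t\ell$, then $|L'(v)\cap\Psi(v)|\ge2f_t$.*

*Proof.* We bound $\varphi=|S\cap\Psi(v)|$ in two ways, writing $\Gamma=\Gamma_t(v)$. First,

$$\varphi=\sum_{c\in S}(1-\mu_r(c))+a_{W_2}(S)-a_{W_1}(S)+\sum_{c\in S}\max\{\mu_v(c)-1,0\}.$$

The last sum is at least $s_v-6\kappa$. Also, $b_v=b_r+a_{W_2}-a_{W_1}$ and $|W_1|+|W_2|\le z_v$. Lemmas 7.3 and 7.4 thus yield

$$\varphi\ge qb_v+s_v-3\varepsilon q|\Psi(r)|-8\varepsilon qz_v-4\Gamma-O(h_v/C). \tag{5}$$

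Second, by the same lemmas,

$$\varphi\ge|S\cap\Psi(r)|-a_{W_1}(S)\ge\tfrac q2|\Psi(r)|-2qz_v-2\Gamma-O(h_v/C). \tag{6}$$

Adding $6\varepsilon$ times (6) to (5) eliminates $\Psi(r)$:

$$(1+6\varepsilon)\varphi\ge qb_v+s_v-20\varepsilon qz_v-5\Gamma-O(h_v/C). \tag{7}$$

In phase 0, each node tries a color with probability at most $0.011$. So w.h.p., at least $0.97d_v-O(\log n)$ neighbors of $v$ are uncolored after phase 0. The set $U_t$ is independent of phase 0, so w.h.p. at least $0.9p_td_v-O(\log n)$ of them lie in $U_t$ and are still uncolored. Hence

$$b_v\ge(D-d_v)+0.9p_td_v-O(\log n)\ge0.9p_tD+0.1(D-d_v)-O(\log n).$$

We insert this and Lemma 6.1 into (7). By Lemma 5.4, $|L'(v)\cap\Psi(v)|\ge\varphi-O(h_v/C)$. Since $20\varepsilon=\sigma/2$, we obtain

$$2\,|L'(v)\cap\Psi(v)|\ge0.9p_t\ell+\tfrac\sigma2qz_v-\theta_v-5\Gamma-O(h_v/C).$$

Now $h_v\le p_t\ell+qz_v$. We choose $C$ so large that the last term is at most $0.1p_t\ell+\frac\sigma2qz_v$. Then $|L'(v)\cap\Psi(v)|\ge p_t\ell/4\ge2f_t$. ∎

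### 7.3 Proof of Lemma 7.1

A node never adopts a color that a neighbor adopted earlier, or that a neighbor with a smaller ID tried in the same phase. So the coloring is proper. Each of the $T+1$ phases takes two rounds and at most $8\ell$ messages per node. It remains to count the uncolored nodes, which are of three kinds.

**Nodes that are active at the end.** They lie in $U_{T+1}$, and $p_{T+1}<q$. W.h.p. there are $O(qn)=O(n\log n/\sqrt\Delta)$ of them.

**Nodes that quit in line 3.** W.h.p. there are none. Indeed, by Lemma 7.2, w.h.p. every color of $L'(v)$ is held by at most $9p_t\ell$ neighbors of $v$ in $U_t$, for all $v$ and $t$. Given the state at the start of phase $t$, the trials are independent, and a node tries any given color with probability at most $\pi_t$. The expected number of neighbors of $v$ that try a color of its set $F^+$ is thus at most $2f_t\cdot9p_t\ell\cdot\pi_t\le0.18f_t$. As $f_t\ge\kappa^2/10$, w.h.p. at most $f_t$ neighbors do so.

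**Nodes that quit in line 1.** By Lemmas 5.4 and 7.4, only $O(Tn\log n/\sqrt\Delta)$ nodes are irregular or fail to be $t$-typical for some $t$. For the others, let $w(v,0)=\theta_v+5\,\mathrm{ch}(v,0)$, and let $w(v,i)=5\,\mathrm{ch}(v,i)$ for $i\ge1$. By Lemma 7.5, such a node can quit in phase $t$ only if, for some $i<t$, it lies in $U_t$ and in

$$B_{i,t}=\{v:\ w(v,i)>0.3\,p_t\ell/T\}.$$

Since $p_in\ge\ell$, w.h.p. $|U_i|=O(p_in)$. Then (3) and Lemma 6.1 give $\sum_vw(v,i)=O(\kappa p_in)$, and so

$$|B_{i,t}|=O\Big(\frac{p_i}{p_t}\cdot\frac{Tn}{\sqrt\Delta}\Big).$$

The set $B_{i,t}$ is determined by the end of phase $i$. Given the execution up to that point, the nodes belong to $U_t$ independently, each with probability at most $p_t/p_{i+1}\le2p_t/p_i$. By Lemma A.1, w.h.p. $|B_{i,t}\cap U_t|=O(Tn/\sqrt\Delta+\log n)$. Summing over the at most $T^2$ pairs $(i,t)$ gives $O(n\log^3n/\sqrt\Delta)$ nodes. ∎

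## 8 A Lower Bound for Fast Algorithms

**Theorem 1.2.** *Let $n$ be sufficiently large, $\Delta\ge\log^2n$, $\Delta<\chi\le\Delta^{3/2}$, and $\Delta^{2\tau+10}\le n$. Consider a $\tau$-round private-coin $\mathrm{KT}_1$ algorithm with messages of any size. Suppose that on every graph with node set $[n]$ and degrees at most $\Delta$, it outputs a proper $\chi$-coloring with probability at least $1-1/n$. Then on some such graph, the expected number of edges that carry a message is $\Omega(n\Delta/\sqrt\chi)$.*

At most $n\Delta$ edges exist, so the bound also applies to message guarantees that hold with probability $1-1/n$. We may assume that every node always outputs a color in $[\chi]$.

### 8.1 A Tournament for Each Color

A *branch at $(x,y)$* is a tree with root $x$ and depth at most $\tau+1$, on distinct IDs other than $y$, whose degrees remain at most $\Delta$ when $y$ is attached to $x$. It has at most $\Delta^{\tau+1}$ nodes. In the *silent run* on a branch $\beta$, we attach $y$ to $x$, let $y$ send nothing, and run the algorithm at all nodes of $\beta$. Let $\mathrm{sil}(\beta,c)$ be the probability that in this run $x$ never sends to $y$ and outputs $c$.

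Write $x\to_cy$ if there is a set $W(x,y,c)$ of at most $\Delta^{\tau+1}$ IDs, not containing $x$, such that every branch $\beta$ at $(x,y)$ that avoids this set has $\mathrm{sil}(\beta,c)<1/(2\chi)$.

**Lemma 8.1.** *For all $c$ and all $x\ne y$, we have $x\to_cy$ or $y\to_cx$.*

*Proof.* If $x\to_cy$ fails, some branch $\beta$ at $(x,y)$ has $\mathrm{sil}(\beta,c)\ge1/(2\chi)$. Let $\beta'$ be any branch at $(y,x)$ that is disjoint from $\beta$. Join the two by the edge $xy$, and add the unused IDs as isolated nodes.

If neither root sends to the other in its silent run, then by induction on the rounds, the execution on this graph coincides with the two silent runs. These runs use independent coins, so the algorithm errs with probability at least $\mathrm{sil}(\beta,c)\,\mathrm{sil}(\beta',c)$. Thus $\mathrm{sil}(\beta',c)\le2\chi/n<1/(2\chi)$. The node set of $\beta$ therefore witnesses $y\to_cx$. ∎

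### 8.2 The Hard Graph

Let $k=\Delta/(200\sqrt\chi)$.

**Lemma 8.2.** *There are weights $\omega(x,y)\in[0,\Delta^4/n]$ on the unordered pairs of IDs such that:*

1. *every $x$ has $\sum_y\omega(x,y)\le\Delta/2$;*
2. *at least $0.9n$ IDs $x$ have $\sum_{y:\,x\to_cy}\omega(x,y)\ge k/3$ for every color $c$.*

*Proof.* Let $i_0=n/(20\chi)$ and $i_1=n/\sqrt\chi$. We start with zero weights and process the colors one at a time. An ID is *saturated* if its total weight exceeds $\Delta/4$.

For color $c$, order the currently unsaturated IDs as $x_1,x_2,\dots$ so that each $x_i$ has $x_i\to_cx_j$ for at least $(i-1)/2$ indices $j<i$. Such an order can be built from the back, since by Lemma 8.1 any set of $i$ IDs contains one that points to at least $(i-1)/2$ of the others. For all $i_0\le i<i_1$ and $j<i$, add $k/i$ to $\omega(x_i,x_j)$. After the last color, add $\Delta/(8n)$ to every pair.

Each weight is at most $\chi k/i_0+\Delta/(8n)\le\Delta^4/n$. One color adds $O(k\log\chi)\le\Delta/8$ to the total weight of an ID, and it adds nothing to a saturated ID. This gives part 1.

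All colors together add weight at most $\chi ki_1=n\Delta/200$, so they saturate at most $n/25$ IDs. At most $\chi i_0=n/20$ IDs have a position below $i_0$ for some color. Let $x$ be any other ID, with position $i$ for color $c$. If $i<i_1$, the sum in part 2 is at least $\frac{i-1}2\cdot\frac ki\ge k/3$. Otherwise it is at least $\frac{i-1}2\cdot\frac\Delta{8n}\ge k$. ∎

*Proof of Theorem 1.2.* Let $G$ contain each pair $xy$ independently with probability $\omega(x,y)$. As $\Delta\ge\log^2n$, all degrees are at most $\Delta$ with probability $1-o(1)$. Call a node $x$ *good* if the following hold.

- **(a)** The ball of radius $\tau+1$ around $x$ induces a tree.
- **(b)** For every color $c$ and every neighbor $y$ with $x\to_cy$, no path of length at most $\tau+1$ from $x$ that avoids $y$ ends in $W(x,y,c)$.
- **(c)** For every color $c$, at least $k/6$ neighbors $y$ satisfy $x\to_cy$.

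Fix an ID $x$ as in Lemma 8.2(2). The expected number of paths with $j$ edges starting at $x$ is at most $(\Delta/2)^j$.

If (a) fails, some such path with $j\le2\tau+2$ has an additional edge from its last node to an earlier one. This has probability at most $\sum_{j\le2\tau+2}j(\Delta/2)^j\Delta^4/n\le2\Delta^{2\tau+6}/n=o(1)$.

A union bound over $c$, $y$ and the path shows that (b) fails with probability at most

$$\chi\cdot\frac\Delta2\cdot\sum_{j=1}^{\tau+1}\Big(\frac\Delta2\Big)^{j-1}\cdot\Delta^{\tau+1}\cdot\frac{\Delta^4}n\le\frac{\Delta^{2\tau+8}}n=o(1).$$

By Lemma A.1, (c) fails with probability at most $2\chi e^{-\Omega(k)}=o(1)$, since $k\ge\Delta^{1/4}/200$. We can therefore fix a graph $G$ with degrees at most $\Delta$ and at least $n/2$ good nodes.

Let $x$ be good, and let $y$ be a neighbor with $x\to_cy$. Delete $y$ and its subtree from the tree in (a). By (b), the result is a branch $\beta$ at $(x,y)$ that avoids $W(x,y,c)$. Couple the execution on $G$ with the silent run on $\beta$ by using the same coins, and suppose that $y$ sends nothing to $x$. By induction on $i$, a node of $\beta$ at depth $j$ has the same state in both runs after $i$ rounds whenever $i+j\le\tau$. Hence

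$$\Pr[x\text{ outputs }c\text{ and }xy\text{ carries no message}]\le\mathrm{sil}(\beta,c)<\frac1{2\chi}.$$

By (c), we can choose $\lceil k/6\rceil$ such neighbors for each color. The expected number of edges at $x$ that carry a message is then at least

$$\sum_{c\in[\chi]}\lceil k/6\rceil\Big(\Pr[x\text{ outputs }c]-\frac1{2\chi}\Big)\ge\frac k{12}.$$

Summing over the good nodes counts each edge at most twice, so the expected total is at least $nk/48$. ∎

## A Concentration Bounds

We use a standard form of the Chernoff bound in which the conditional means may be random.

**Lemma A.1.** *Let $X_1,\dots,X_k\in[0,1]$ be adapted to a filtration $(\mathcal F_i)$. Let $X=\sum_iX_i$ and $\mu=\sum_i\mathbb E[X_i\mid\mathcal F_{i-1}]$. For $0<\delta\le1$ and $s\ge0$,*

$$\Pr\big[|X-\mu|>\delta\mu+s\big]\le2e^{-\delta s}.$$

*Proof.* For $\lambda=\pm\delta$, convexity gives $\mathbb E[e^{\lambda X_i}\mid\mathcal F_{i-1}]\le\exp\big((\lambda+\lambda^2)\,\mathbb E[X_i\mid\mathcal F_{i-1}]\big)$. Hence $\mathbb E[\exp(\lambda X-(\lambda+\lambda^2)\mu)]\le1$, and Markov's inequality applies. ∎

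A function $X\ge0$ of independent trials is *$b$-Lipschitz* if changing one trial changes it by at most $b$. It is *$r$-certifiable* if, whenever $X\ge s$, the outcomes of at most $rs$ trials already imply $X\ge s$. For such $X$ and $0\le s\le\mathbb E X$, Talagrand's inequality [MR02, Chapter 10] states that

$$\Pr\Big[|X-\mathbb EX|>s+60b\sqrt{r\,\mathbb EX}\Big]\le4\exp\Big(-\frac{s^2}{8b^2r\,\mathbb EX}\Big).$$

**Lemma A.2.** *If $X$ is 2-Lipschitz and 4-certifiable, then w.h.p. $|X-\mathbb EX|\le0.1\,\mathbb EX+O(\log n)$.*

*Proof.* Let $a$ be a sufficiently large multiple of $\log n$. The function $X+a$ is also 2-Lipschitz and 4-certifiable. Apply the inequality to it with $s=(\mathbb EX+a)/20$. ∎
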